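# Avoided Critical Behavior at Finite $n$ in the Coulomb Frustrated Ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fixed-length $O(n)$ spins on the cubic lattice, with short-ranged ferromagnetic exchange and an unscreened Coulomb repulsion of strength $Q$. In the spherical model, $n=\infty$, the critical temperature is known to drop from $T_0$ to a lower value $T_*$ as soon as $Q$ is turned on. We prove that the drop also occurs at finite $n$, within a range of $Q$ of width $O(n^{-4/11})$. The model is ordered below $T_0$ at $Q=0$, while for small $Q\ge Cn^{-4/11}$ no local observable has long-range order above $T_*+\epsilon$. Throughout the wider range $1/n\ll Q\ll1$, we show that the spectral weight at the ordering wave vectors tends to $(1-T/T_*)_+$. The limit $Q\to0$ at fixed $n$ remains open.

## I. Introduction

A weak but long-ranged frustrating force can remove a phase transition while leaving much of its local order intact. This idea underlies theories of supercooled liquids [1] and of doped Mott insulators [2]. Its main exact support is a theorem of Chayes, Emery, Kivelson, Nussinov and Tarjus [3]: the critical temperature of the three-dimensional spherical model is discontinuous at zero Coulomb coupling.

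The spherical model has only one constraint, so it can populate a whole shell of nearly degenerate modes at little cost. Whether spins of fixed length can do the same is a separate question. Nussinov, Rudnick, Kivelson and Chayes [4] argued that they can, using spin waves and a $1/n$ expansion (see also [5]). They cautioned that the expansion need not be reliable once $Q\sim1/n$. To our knowledge, the effect has not been proved at any finite $n$.

We place unit vectors $\sigma_x\in\mathbb R^n$ on a periodic cube of even side $L$, with $N=L^3$ sites. The Gibbs weight is $e^{-H/T}$, where

$$H=\frac n2\sum_k\mathcal J(k)|\tilde\sigma_k|^2,\qquad \mathcal J=D+\frac QD-2\sqrt Q+\lambda W=\frac{(D-\sqrt Q)^2}{D}+\lambda W. \tag{1.1}$$

Here $\tilde\sigma$ is the unitary Fourier transform, $\lambda\ge0$, $0\le Q\le1$, and

$$V_i=2-2\cos k_i,\qquad \Delta=\sum_iV_i,\qquad D=\Delta+L^{-2},\qquad W=\sum_{i<j}V_iV_j .$$

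This is the interaction of [3]. The term $L^{-2}$ only gives the uniform mode a finite energy, and the potential is unscreened in the thermodynamic limit. We use the same letter for a function of $k$ and for the corresponding matrix, and write $\operatorname{av}=N^{-1}\sum_k$. The structure factor

$$\chi(k)=\sum_xe^{ik\cdot x}\langle\sigma_0\cdot\sigma_x\rangle$$

satisfies $\operatorname{av}\chi=1$.

Theorem IV.3 of [3] states that the spherical critical temperature is $T_0$ at $Q=0$ and tends to $T_*$ as $Q\to0^+$, where

$$\frac1{T_0}=\int\frac{d^3k}{(2\pi)^3}\frac1{\Delta+\lambda W},\qquad \frac1{T_*}=\frac1{T_0}+\frac B{\sqrt\lambda},\qquad B=\frac1{16\pi^2}\int\frac{d\Omega}{\sqrt{R(\Omega)}}. \tag{1.2}$$

Here $R(\Omega)=\sum_{i<j}\Omega_i^2\Omega_j^2$ on the unit sphere, and $T_*=0$ if $\lambda=0$.

At finite $n$ there may be chiral or nematic order as well as magnetic order. We therefore call the system *disordered* if, for every smooth local observable $O$ with translates $O_x$,

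$$\limsup_{L\to\infty}\ \max_k\ \operatorname{Var}\Big(N^{-1/2}\sum_xe^{ik\cdot x}O_x\Big)<\infty. \tag{1.3}$$

We define $T_c(Q,n)$ as the supremum of the temperatures at which (1.3) fails.

## II. Discussion of Results

### A. The Drop in $T_c$

Fix any $T_-$ between $T_*$ and $T_0$. Theorem IV.8 and its corollary give constants $C,Q_0>0$ such that, for every sufficiently large finite $n$,

$$T_c(Q,n)\le T_-<T_0\le T_c(0,n)\qquad\text{whenever }\ Cn^{-4/11}\le Q\le Q_0. \tag{2.1}$$

The thermodynamic limit is taken at fixed $n$ and $Q$. Order above $T_-$ is therefore absent exactly, and not only to some order in $1/n$. For the nearest-neighbor model, $\lambda=0$, the temperature $T_-$ can be arbitrarily small.

We also obtain the structure factor at every wave vector, with an error bound uniform in the volume.

### B. Location of the Transition

For $\lambda>0$ and small $s$, the set $\{\mathcal J\le sQ\}$ consists of six small patches around the ordering wave vectors, which lie on the axes at $|k|\simeq Q^{1/4}$. Theorem IV.9 concerns the spectral weight of these patches as $Q\to0$ with $nQ\to\infty$. After the patches are shrunk, the weight is exactly $(1-T/T_*)_+$.

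Thus $T_*$ is the condensation temperature throughout the range $Q\gg1/n$ singled out in [4].

### C. Relation to Earlier Rigorous Work

Convergence of $O(n)$ models to the spherical model is classical [6] and has been revisited recently [7]. Such limits do not exclude weak order at finite $n$. Kupiainen [8] proved a mass gap at large finite $n$ above the spherical critical temperature of the nearest-neighbor ferromagnet, and Kopper [9] did so for a two-dimensional cutoff model.

The interaction (1.1) is frustrated and is not summable. Its spectrum is unbounded as $L\to\infty$, so the high-temperature criteria of [10] do not apply at any temperature. Known results for long-range antialigning forces [11] exclude uniform magnetization but allow modulated order.

### D. What Is Not Proved

We do not prove a discontinuity as $Q\to0$ at fixed $n$, and we say nothing about Heisenberg spins. Thermal selection of a spiral, as in [12], might restore order at extremely small $Q$. The condensation below $T_*$ is a statement about the joint limit, and does not assert Bragg peaks at finite $n$. We do not claim that the exponent $4/11$ is optimal.

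## III. Method of Solution

### A. A Local Lagrange Multiplier

For any real $\mu$, set

$$A=\frac{\mathcal J+\mu}T,\qquad w_x=1-\frac1n-\sigma_x\cdot(A\sigma)_x,\qquad T'=\Big(1-\frac1n\Big)T. \tag{3.1}$$

The Gibbs weight is proportional to $\exp[-\frac n2(\sigma,A\sigma)]$ for every $\mu$. The field $w_x$ measures the deviation of the local Lagrange multiplier from $\mu/T$.

Let $\nabla$ be the gradient on the product of spheres and let $P_x=1-\sigma_x\sigma_x^{\mathsf T}$. Put

$$\mathcal L=\nabla^2-T^{-1}\nabla H\cdot\nabla,\qquad \mathcal E(F)=n^{-1}\langle|\nabla F|^2\rangle .$$

The Ricci curvature is $n-2$. The Hessian of $H/T$ on a tangent vector $v$ is $n(v,Av)-n\sum_x\sigma_x\cdot(A\sigma)_x|v_x|^2$. With $v=\nabla F$, the integrated Bochner formula [13] therefore reads

$$\frac1n\langle|\mathcal LF|^2\rangle=\frac1n\langle|\nabla\nabla F|^2\rangle+\Big\langle(v,Av)+\sum_x\Big(w_x-\frac1n\Big)|v_x|^2\Big\rangle. \tag{3.2}$$

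Although $w_x$ is not small pointwise, we will show that the first term on the right compensates for it. This use of a variable curvature bound is standard [14]. The work lies in estimating $w_x$.

### B. Integration by Parts

For a Lipschitz tangent field $X$, define

$$\mathcal DX=\frac1n\operatorname{div}X-\sum_yX_y\cdot(A\sigma)_y .$$

For real Lipschitz $g$ we have $\langle g^2\mathcal DX\rangle=-\frac2n\langle gX\cdot\nabla g\rangle$. Hence, for any $c>0$,

$$|\langle g^2\mathcal DX\rangle|\le c\langle|X|^2g^2\rangle+\frac{\mathcal E(g)}{cn}. \tag{3.3}$$

Call a function $Z\ge0$ *negligible* if

$$\langle Zg^2\rangle\le\frac Cn\big[\mathcal E(g)+\langle g^2\rangle\big]\quad\text{for all such }g,$$

with $C$ independent of $Q,n,L$. By (3.3), $Z$ is negligible if $cZ\le\mathcal DX-c|X|^2+C/n$ for some $X$.

### C. An Equation for the Multiplier

Let $\Phi(\mu)=\operatorname{av}(\mathcal J+\mu)^{-1}$. Suppose $\mu>0$ solves the spherical constraint at temperature $T'$, and put

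$$T'\Phi(\mu)=1,\qquad G=A^{-1}=\frac T{\mathcal J+\mu}. \tag{3.4}$$

Then $G_{zz}=n/(n-1)$. Let $S_{xy}=\sigma_x\cdot\sigma_y$ and $M=G\circ S$, where $\circ$ is the entrywise product.

Consider the fields $X^z_y=G_{yz}P_y\sigma_z$. For $y\ne z$ we have $\operatorname{div}_yP_y\sigma_z=-(n-1)S_{yz}$, and $X^z_z=0$. Since $GA=1$,

$$\mathcal DX^z=\Big(1-\frac1n\Big)\Big(G_{zz}-\sum_yM_{zy}\Big)-1+\sum_yM_{zy}\,\sigma_y\cdot(A\sigma)_y=-(Mw)_z. \tag{3.5}$$

The matrix $M$ is a configuration-dependent version of the bubble of the $1/n$ expansion. It is positive in every configuration, by the identity behind Schur's product theorem:

$$(u,(G\circ S)u)=(u\sigma,G\,u\sigma),\qquad \|u\sigma\|=\|u\|. \tag{3.6}$$

We wish to solve (3.5) for $w$ and apply (3.3). The Coulomb interaction creates two obstacles. The potential, and hence $w$, has no bound uniform in $L$. Also, $G(k)$ vanishes at long wavelengths, so $M$ degenerates where the spins are collinear. Propositions IV.4 and IV.5 deal with these in turn.

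## IV. Mathematical Details

We begin with the spherical sum, extending the computation of [3] to $\mu$ of order $Q$. Let $\mathcal N$ be the image of the measure $(2\pi)^{-3}du\,d\Omega$, $u\in\mathbb R$, under $(u,\Omega)\mapsto4u^2+\lambda R(\Omega)$. It has no atoms and gives positive mass to every $[0,s]$ with $s>0$. Define

$$\Phi_*(m)=\frac1{T_0}+\int\frac{\mathcal N(ds)}{s+m}=\frac1{T_0}+\frac1{16\pi^2}\int\frac{d\Omega}{\sqrt{\lambda R+m}} .$$

Then $\Phi_*(0^+)=1/T_*$.

**Proposition IV.1.** *There is $L_0(Q)\ge1/Q$ such that, as $Q\to0$ with $L\ge L_0(Q)$, for all $m,s>0$,*

$$\Phi(mQ)\to\Phi_*(m),\qquad Q^{-1}\operatorname{av}1_{\{\mathcal J\le sQ\}}\to\mathcal N([0,s]).$$

*Proof.* At fixed $Q$, the sums tend to integrals with $D=\Delta$ as $L\to\infty$. A diagonal choice of $L_0$ over rational $m,s$, followed by monotonicity, reduces the claim to these integrals.

Put $q=Q^{1/4}$ and $v_i=2\sin(k_i/2)$, so that $\Delta=|v|^2$ and $W=|v|^4R(\Omega)$. On $|v|>2q$ we have $\mathcal J\ge\frac9{16}\Delta$. By dominated convergence, this region contributes $1/T_0$ to the first limit. It contributes nothing to the second.

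On $|v|\le2q$, write $|v|=q+q^2u$. Uniformly in this region,

$$\frac{d^3k}Q=(1+o(1))\frac{|v|^2}{q^2}\,du\,d\Omega,\qquad \frac{\mathcal J}Q=u^2\Big(1+\frac q{|v|}\Big)^2+\lambda\frac{|v|^4}{q^4}R .$$

The last expression is at least $u^2$ and tends to $4u^2+\lambda R$ at fixed $u$. Dominated convergence gives both limits. $\Box$

**Proposition IV.2.** *For every $n$, $T_c(0,n)\ge T_0$.*

*Proof.* At $Q=0$, the two layers adjacent to a mirror plane normal to direction 1 are coupled ferromagnetically through the positive operator $1+\lambda(V_2+V_3)$. No other coupling crosses the plane, and the other directions are equivalent.

The interaction is thus reflection positive. The infrared bound [15] gives $\chi(k)\le T/(\Delta+\lambda W)$ for $k\ne0$. Hence $\liminf_L\chi(0)/N\ge1-T/T_0$. $\Box$

Next we need an inequality of Bogoliubov type [16]. Let $\bar\mu$ be the value of $\mu$ for which $\langle w_x\rangle=0$, and put

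$$\omega(p)=\sum_xe^{ip\cdot x}\langle S_{0x}^2\rangle,\qquad \rho(k)=\frac{\operatorname{av}_p[\mathcal J(k-p)\omega(p)]}{n-1}.$$

Since $S\circ S$ is positive semidefinite with unit diagonal, $\omega\ge0$ and $\operatorname{av}\omega=1$.

**Proposition IV.3.** *For all $n\ge2$ and $T>0$,*

$$\operatorname{av}[\chi(\mathcal J+\bar\mu)]=T',\qquad \chi(k)\,[\mathcal J(k)+\bar\mu+\rho(k)]\ge T'.$$

*Proof.* The first statement is $\langle w_x\rangle=0$. For the second, take $F^\alpha=N^{-1/2}\sum_xe^{ik\cdot x}\sigma_x^\alpha$. Then

$$\sum_\alpha\langle|F^\alpha|^2\rangle=\chi(k),\qquad N\sum_\alpha|\nabla_xF^\alpha|^2=\sum_\alpha|\nabla\nabla F^\alpha|^2=n-1 .$$

Sum (3.2) over $\alpha$ with $\mu=\bar\mu$. The Hessian term cancels the term containing $w_x-1/n$. Since $\operatorname{tr}P_xP_y=n-2+S_{xy}^2$ and $\mathcal J\ge0$,

$$\frac Tn\sum_\alpha\langle|\mathcal LF^\alpha|^2\rangle=(n-2)\mathcal J+(n-1)(\bar\mu+\rho)\le(n-1)(\mathcal J+\bar\mu+\rho).$$

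Now apply Cauchy–Schwarz to $n-1=-\sum_\alpha\langle\overline{F^\alpha}\mathcal LF^\alpha\rangle$. $\Box$

We turn to the Coulomb potential. Fix $T_*<T_-<T_+$. From here through Theorem IV.8, constants depend only on $\lambda$, $T_\pm$ and the threshold $a$ below, and $n$ exceeds such a constant. For $Q>0$ write

$$\mathcal J\sigma/T=h+\phi,\qquad \phi=\varepsilon D^{-1}\sigma,\qquad \varepsilon=Q/T .$$

The kernel of $D+\lambda W-2\sqrt Q$ has absolute row sums at most $K=15+48\lambda$, so $|h_z|\le h_0=K/T$. In three dimensions $(D^{-1})_{zz}\le g_*$, a universal constant. Put $\gamma=\varepsilon(D^{-1})_{zz}\le g_*/T$.

**Proposition IV.4.** *Let $T\ge T_-$, $a>0$ and $\theta=\min(a,1)/32$. If $h_0^2+2\gamma\le a\theta$, then $(|\phi_x|-2a)_+$ is negligible, uniformly in $T$.*

*Proof.* A spin tends to point against a strong potential, but Poisson's equation forbids this at a maximum of $|\phi|$. We compare the two effects using a smoothed maximum.

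Put $r_z=|\phi_z|$, $\hat\phi_z=\phi_z/r_z$ (zero if $r_z=0$) and $t_z=\sigma_z\cdot\hat\phi_z$. Since $D\phi=\varepsilon\sigma$ and $r_y\ge\hat\phi_z\cdot\phi_y$,

$$(\Delta r)_z\le\hat\phi_z\cdot(\Delta\phi)_z\le\varepsilon t_z .$$

Let $d_z$ be the Euclidean distance from $z$ to $x$ on the torus, so that $-\Delta(d^2)\le6$. With $b=\sqrt n/\varepsilon\ge1$, define

$$f_z=r_z-2a-\frac{\theta\varepsilon}{12}d_z^2,\qquad \Psi=\frac1b\log\Big(1+\sum_ze^{bf_z}\Big),\qquad p_z=(1+\Psi)e^{b(f_z-\Psi)} .$$

In each configuration $p_z$ is an increasing function of $f_z$, so $(p,\Delta f)\ge0$. As $\Delta f\le\varepsilon(t+\theta/2)$, this gives $\sum_zp_z(t_z+\theta/2)\ge0$. Moreover,

$$\sum_zp_z=(1+\Psi)(1-e^{-b\Psi})\ge\Psi\ge(f_x)_+ .$$

Therefore

$$\sum_zp_z(t_z+\theta)\ge\tfrac\theta2(r_x-2a)_+. \tag{4.1}$$

The function $(1+\Psi)e^{-b\Psi}$ decreases on $\Psi\ge0$, and $\Psi\ge(f_z)_+$. Thus $p_z\le1+r_z$ always, and $p_z\le e^{bf_z}$ when $f_z\le0$. In particular,

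$$\sum_{z:\,r_z<a}p_z\le e^{-ba}\sum_ze^{-\theta\sqrt n\,d_z^2/12}\le C/n. \tag{4.2}$$

Since $|(D^{-1})_{yz}|\le(D^{-1})_{zz}$, we have $|\nabla_zr_y|\le\gamma$ and $|\nabla_z\Psi|\le\gamma$. Hence $|\nabla_z\log p_z|\le\gamma(1+2b)\le C\sqrt n$.

Let $\zeta$ be continuous, equal to 0 on $[0,a/2]$ and to 1 on $[a,\infty)$, and linear in between. Take

$$X_z=-p_z\,\zeta(r_z)(1+t_z)P_z\hat\phi_z .$$

Dropping the index $z$ and writing $s^2=1-t^2$, the contribution of site $z$ to $\mathcal DX$ is

$$p\zeta(1+t)\Big[\frac{n-1}nt-\frac\gamma r\,\frac{n-1-s^2}n+s^2r+h\cdot P\hat\phi\Big]-\frac1nP\hat\phi\cdot\nabla_z\big[p\zeta(1+t)\big]. \tag{4.3}$$

- If $r<a$, both $|X_z|^2$ and the modulus of (4.3) are at most $Cp$.

- If $r\ge a$, use $|h\cdot P\hat\phi|\le sh_0\le s^2r/2+h_0^2/(2r)$. Then (4.3) is at least
$$p\Big[t+t^2+\tfrac12(1+t)s^2r-\frac{h_0^2+2\gamma}a-\frac C{\sqrt n}\Big].$$
Considering $|t|\ge\frac12$ and $|t|\le\frac12$ separately gives $t^2+\frac14(1+t)s^2a\ge3\theta$. Also $|X_z|^2\le2(1+1/a)\,p(1+t)s^2r$. For large $n$, (4.3) is therefore at least $p(t+\theta)+c|X_z|^2$.

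Summing over $z$ and using (4.1) and (4.2),

$$\mathcal DX-c|X|^2\ge\tfrac\theta2(r_x-2a)_+-C/n.\qquad\Box$$

Now restrict to $T_-\le T\le T_+$, and fix $a$ so large that Proposition IV.4 applies. Choose $m\in(0,1]$ with $T_-\Phi_*(m)>1$. By Proposition IV.1, there is $Q_0$ such that, for $0<Q\le Q_0$ and $L\ge L_0(Q)$, equation (3.4) has a solution with $mQ\le\mu\le T'$. We use this $\mu$. Since $D(\mathcal J+\mu)\le C$,

$$c\Delta\le G\le C/Q,\qquad \sum_zG_{yz}^2\le\|G\|\,G_{yy}\le C/Q. \tag{4.4}$$

Let $\eta=[8(1+K/T_-+2a)]^{-1}$. Choose a smooth $\beta:[-1,1]\to[0,1]$ equal to 1 where $1-t^2\le\eta^2$ and to 0 where $1-t^2\ge4\eta^2$. With $z^+=z+(1,0,0)$, the variable $\beta_z=\beta(S_{zz^+})$ marks nearly collinear neighbors.

**Proposition IV.5.** *The function $\beta_z|w_z|$ is negligible.*

*Proof.* Put $t=S_{zz^+}$, and let $X$ have the single nonzero component $X_z=-t\beta(t)P_z\sigma_{z^+}$. Then

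$$\mathcal DX=\beta_z\Big[\frac{n-1}nt^2+t\,P_z\sigma_{z^+}\cdot(h_z+\phi_z)\Big]-\frac{1-t^2}n(t\beta)' .$$

On the support of $\beta$ we have $t^2\ge15/16$ and $|P_z\sigma_{z^+}|\le2\eta\le1/4$. Also $2\eta(h_0+2a)\le1/4$. For $n\ge8$ it follows that

$$\mathcal DX-|X|^2\ge\tfrac14\beta_z-(|\phi_z|-2a)_+-C/n .$$

By (3.3) and Proposition IV.4, $\beta_z$ is negligible. Finally, $|w_z|\le C+(|\phi_z|-2a)_+$. $\Box$

Set $\widetilde M=M+\operatorname{diag}(\beta_z)$. By (3.6) and (4.4),

$$(u,Mu)\ge c\sum_z|u_z\sigma_z-u_{z^+}\sigma_{z^+}|^2\ge c\sum_z(1-S_{zz^+}^2)|u_z|^2 .$$

Thus $\widetilde M\ge c$ in every configuration, and $\Gamma=\widetilde M^{-1}$ satisfies $0<\Gamma\le C$. Fix $x$ and put $Y_y=\sum_zG_{yz}\Gamma_{xz}\sigma_z$.

**Proposition IV.6.** *Uniformly in the configuration,*

$$\sum_z|\Gamma_{xz}|\le CQ^{-3/4},\qquad \sum_y|Y_y|\le CQ^{-5/4}.$$

*Moreover, $\sum_z\sup_\sigma|\Gamma_{xz}|\le CQ^{-3/2}$.*

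*Proof.* We use a relative form of the Combes–Thomas argument [17]. Let $\ell^2=mQ$. We first show that, for small $\tau$ and real $\xi$ with $|\xi|\le\tau\ell$,

$$|G(k+i\xi)-G(k)|\le C\tau\,[G(k)+1]. \tag{4.5}$$

Write $G=TD/U$, where $U=(D-\sqrt Q)^2+\nu D$ and $\nu=\mu+\lambda W\in[\ell^2,C]$. If $D\ge\sqrt Q/2$ then $\ell^2\le2D$, and otherwise $U\ge Q/4$. Hence

$$\ell^2\le2D+4U,\qquad \ell^2D\le U,\qquad \ell^4\le\nu\ell^2\le CU .$$

Let $\partial$ denote the increment under $k\to k+i\xi$. We have $|\partial V_i|\le C\tau(\ell\sqrt{V_i}+\ell^2)$, and $\sqrt{V_i}\,V_j\le2\sqrt W$ for $i\ne j$. Consequently

$$|\partial D|\le C\tau\min(\sqrt U,\,D+\ell^2),\qquad |\partial\nu|\le C\tau\nu .$$

These bounds give $|\partial U|\le C\tau U$. Then $|\partial G|\le C\tau(D+\ell^2)/U\le C\tau(G+1)$, which is (4.5).

Extend $\sigma$ periodically to $\mathbb Z^3$, and define $G,\widetilde M,\Gamma,Y$ there using the same symbol $G(k)$. The bound $\widetilde M\ge c$ is unchanged. Let a subscript $\xi$ denote conjugation by $e^{\xi\cdot z}$. By (3.6) and (4.5), for a small fixed $\tau$,

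$$|(u,(\widetilde M_\xi-\widetilde M)u)|\le C\tau\,(u,(M+1)u)\le\tfrac12(u,\widetilde Mu).$$

This also holds for complex $\xi$ with $|\operatorname{Re}\xi|\le\tau\ell$, since $\operatorname{Im}\xi$ only shifts $k$. So $\widetilde M_\xi$ is invertible in this strip. Analytic continuation from imaginary $\xi$ identifies column $x$ of its inverse as $u_z=e^{\xi\cdot(z-x)}\Gamma_{xz}$. For real $\xi$,

$$(u,\widetilde Mu)\le2(u,\widetilde M_\xi u)=2\Gamma_{xx}\le C .$$

Furthermore $e^{\xi\cdot(y-x)}Y_y=(G_\xi u\sigma)_y$, and

$$\|G_\xi u\sigma\|^2\le C\|(G+1)u\sigma\|^2\le\frac CQ(u,(M+1)u)\le\frac CQ .$$

Taking $\xi$ along the six axis directions gives

$$\sum_ze^{2\tau\ell|z-x|_\infty}\big(\Gamma_{xz}^2+Q|Y_z|^2\big)\le C .$$

Cauchy–Schwarz yields the first two claims on $\mathbb Z^3$. The resulting pointwise bound $|\Gamma_{xz}|\le Ce^{-\tau\ell|z-x|_\infty}$ yields the third. The torus quantities are the periodizations of these absolutely summable ones, and periodization does not increase the sums. $\Box$

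**Proposition IV.7.** *If $n\ge CQ^{-3/2}$, then for all real Lipschitz $g$,*

$$|\langle w_xg^2\rangle|\le\mathcal E(g)+\delta\langle g^2\rangle,\qquad \delta=\frac C{nQ^{7/4}} .$$

*Proof.* Let $X=\sum_z\Gamma_{xz}X^z$. Then $X_y=P_yY_y$, so

$$|X|^2\le\|G\|(\Gamma M\Gamma)_{xx}\le C/Q .$$

By (3.5),

$$\mathcal DX=-w_x+\sum_z\Gamma_{xz}\beta_zw_z+\frac{\mathcal T}n,\qquad \mathcal T=\sum_zX^z\cdot\nabla\Gamma_{xz}. \tag{4.6}$$

We have $\nabla\Gamma=-\Gamma(\nabla\widetilde M)\Gamma$ and

$$X^z\cdot\nabla S_{yy'}=G_{yz}\,\sigma_{y'}\cdot P_y\sigma_z+G_{y'z}\,\sigma_y\cdot P_{y'}\sigma_z .$$

Therefore

$$\begin{aligned}-\mathcal T={}&\sum_y\Gamma_{xy}\sum_{y',z}G_{yy'}G_{yz}\Gamma_{y'z}\,(P_y\sigma_{y'}\cdot P_y\sigma_z)\\&+\sum_yY_y\cdot\sum_zG_{yz}\Gamma_{yz}P_y\sigma_z+\sum_y\Gamma_{xy}\sum_z\Gamma_{yz}\,X^z\cdot\nabla\beta_y .\end{aligned}$$

As in (3.6), the first inner sum lies between 0 and $\|\Gamma\|\sum_zG_{yz}^2\le C/Q$. The other two inner sums have modulus at most $CQ^{-1/2}$. This follows from Cauchy–Schwarz, (4.4), and $|X^z\cdot\nabla\beta_y|\le C(|G_{yz}|+|G_{y^+z}|)$. Proposition IV.6 now gives $|\mathcal T|\le CQ^{-7/4}$.

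By (3.3) with $c=2/n$,

$$|\langle g^2\mathcal DX\rangle|\le\tfrac12\mathcal E(g)+\frac C{nQ}\langle g^2\rangle .$$

By Propositions IV.5 and IV.6, the middle term of (4.6) contributes at most $Cn^{-1}Q^{-3/2}[\mathcal E(g)+\langle g^2\rangle]$. Adding the three bounds proves the claim. $\Box$

These estimates yield the main theorem.

**Theorem IV.8.** *Let $\lambda\ge0$ and $T_*<T_-<T_+$. There are $C,Q_0>0$, depending only on these numbers, such that the following hold for $0<Q\le Q_0$, $n\ge CQ^{-11/4}$ and $L\ge L_0(Q)$.*

*(a) For every $T\ge T_-$ and every smooth $F$,*

$$\operatorname{Var}F\le\frac CQ\,\mathcal E(F).$$

*(b) For $T_-\le T\le T_+$ and every $k$, with $G$ given by (3.4),*

$$|\chi(k)-G(k)|\le\frac C{nQ^{11/4}}\,[G(k)+1].$$

*Proof.* We may enlarge $T_+$, and may assume $F$ is real. First let $T\le T_+$. Since $A\ge mQ/T_+$ and $\delta/Q$ is small, the operator $G'=(A-\delta-1/n)^{-1}$ satisfies

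$$0<G'\le(1+C\delta/Q)\,G\le C/Q .$$

Solve $-\mathcal Lf=F-\langle F\rangle$ on the compact connected configuration space, and put $v=\nabla f$. Kato's inequality gives $\sum_x\big|\nabla|v_x|\big|^2\le|\nabla\nabla f|^2$. Insert Proposition IV.7 with $g=|v_x|$ into (3.2). The result is

$$n^{-1}\operatorname{Var}F\ge\langle(v,G'^{-1}v)\rangle .$$

Since $\operatorname{Var}F=\langle\nabla F\cdot v\rangle$, Cauchy–Schwarz gives the Brascamp–Lieb type bound

$$\operatorname{Var}F\le n^{-1}\langle(\nabla F,G'\nabla F)\rangle. \tag{4.7}$$

This proves (a) for $T\le T_+$.

For $T>T_+$, take instead $\mu=T$, so that $A\ge1$. If $T_+$ is large enough, Proposition IV.4 applies with $a=1/8$. Then $h_0\le1/45$ and

$$|w_x|\le\tfrac1n+h_0+\tfrac14+\big(|\phi_x|-\tfrac14\big)_+ .$$

For large $n$, the conclusion of Proposition IV.7 therefore holds with $\delta=1/3$. The same argument gives (4.7) with $G'\le2$, which completes (a).

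For the upper bound in (b), apply (4.7) to the functions $F^\alpha$ of Proposition IV.3 and sum over $\alpha$. Using $\operatorname{tr}P_xP_y=n-2+S_{xy}^2$ and $G'\circ S\circ S\le\|G'\|$,

$$\chi(k)\le G'(k)+\|G'\|/n .$$

For the lower bound, $O(n)$ invariance gives

$$\omega(p)=\frac Nn1_{\{p=0\}}+\sum_{\alpha,\alpha'}\operatorname{Var}\Big(N^{-1/2}\sum_xe^{ip\cdot x}\sigma_x^\alpha\sigma_x^{\alpha'}\Big).$$

Since $\sum_{\alpha,\alpha'}|\nabla(\sigma^\alpha\sigma^{\alpha'})|^2=2(n-1)$, part (a) bounds the sum by $C/Q$. Together with $\operatorname{av}\mathcal J\le K+g_*$, this gives

$$(n-1)\rho(k)\le\mathcal J(k)/n+C/Q .$$

Proposition IV.7 with $g=1$ gives $\bar\mu=\mu+T\langle w_x\rangle\le\mu+T\delta$. Proposition IV.3 now yields $\chi\ge(1-C\delta/Q)G$. $\Box$

**Corollary.** *The inequalities (2.1) hold.*

*Proof.* The sum in (1.3) has gradient bounded uniformly in $L$ and $k$. By part (a), the system is disordered for all $T\ge T_-$. The bound at $Q=0$ is Proposition IV.2. $\Box$

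It remains to locate the transition. This requires only Propositions IV.1 and IV.3. Let

$$\Lambda_s=\{k:\mathcal J(k)\le sQ\},\qquad \mathcal P(s)=\operatorname{av}(\chi1_{\Lambda_s}).$$

**Theorem IV.9.** *Fix $T>0$ and $\lambda\ge0$. Along any sequence with $Q\to0$, $nQ\to\infty$ and $L\ge L_0(Q)$,*

$$\lim_{s\to0}\ \limsup\ \big|\mathcal P(s)-(1-T/T_*)_+\big|=0,$$

*where $(1-T/T_*)_+=0$ if $\lambda=0$. Moreover, $\max_{k\notin\Lambda_s}\chi(k)/N\to0$ for every $s>0$.*

*Proof.* Splitting $\mathcal J$ into its short-ranged and Coulomb parts gives

$$\rho\le\frac K{n-1}+\rho_1,\qquad \rho_1\ge0,\qquad \operatorname{av}\rho_1\le\frac{g_*Q}{n-1}=o(Q^2).$$

We claim that $\bar\mu\ge-o(Q)$. Suppose instead that $\bar\mu\le-3sQ$ along a subsequence, for some $s>0$. Proposition IV.3 implies $\mathcal J+\bar\mu+\rho>0$, so eventually $\rho_1\ge sQ$ on $\Lambda_s$. Proposition IV.1 then gives $\operatorname{av}\rho_1\ge cQ^2$, a contradiction.

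Fix $0<\tau<1$ and set

$$\mu=\bar\mu_++\tau Q,\qquad \chi_0=\frac{T'}{\mathcal J+\mu+\rho_1},\qquad \chi_1=\chi-\chi_0 .$$

Eventually $K/(n-1)\le\tau Q$, and then $\chi_1\ge0$ by Proposition IV.3. We also have

$$\operatorname{av}\Big|\chi_0-\frac T{\mathcal J+\mu}\Big|\le\frac{T\operatorname{av}\rho_1}{\mu^2}+\frac1{n-1}=o(1). \tag{4.8}$$

The sum rule gives $\operatorname{av}[\chi(\mathcal J+\mu)]=T'+\mu-\bar\mu$. On the other hand, $\operatorname{av}[\chi_0(\mathcal J+\mu)]\ge T'(1-\operatorname{av}\rho_1/\mu)$. Subtracting,

$$\operatorname{av}[\chi_1(\mathcal J+\mu)]\le\tau Q+o(Q). \tag{4.9}$$

By (4.8), $\operatorname{av}\chi_1=1-T\Phi(\mu)+o(1)$. Since $\mu\ge\tau Q$ and $\chi_1\ge0$,

$$\operatorname{av}\chi_1\ge(1-T/T_*)_+-o(1).$$

For an upper bound, use (4.9) when $\mu\ge\sqrt\tau\,Q$, and monotonicity of $\Phi$ otherwise. This gives

$$\operatorname{av}\chi_1\le\max\{\sqrt\tau,\ 1-T\Phi_*(\sqrt\tau)\}+o(1).$$

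The maximum tends to $(1-T/T_*)_+$ as $\tau\to0$. By (4.9), the weight of $\chi_1$ outside $\Lambda_s$ is at most $\tau/s+o(1)$.

We must still show that $\chi_0$ has little weight in $\Lambda_s$. If $\lambda>0$, put $m_0=0$. If $\lambda=0$, choose $m_0>0$ with $T\Phi_*(m_0)>1$. In either case $\mu\ge m_0Q$ eventually, because $T\Phi(\mu)\le1+o(1)$. By (4.8) and Proposition IV.1,

$$\limsup\operatorname{av}(\chi_01_{\Lambda_s})\le T\int_0^s\frac{\mathcal N(ds')}{s'+\max(m_0,\tau)}\le T\int_0^s\frac{\mathcal N(ds')}{s'+m_0}.$$

The last integral is finite and tends to zero with $s$. Letting $\tau\to0$ and then $s\to0$ proves the first claim.

For $k\notin\Lambda_s$, equation (4.9) gives

$$\frac{\chi(k)}N\le\frac T{N\tau Q}+\frac\tau s+o(1).$$

Since $NQ\to\infty$ and $\tau$ is arbitrary, the second claim follows. $\Box$

*Remark.* The angular mean of $R$ is $1/5$, so Jensen's inequality gives $B\ge\sqrt5/(4\pi)>0.17$. The integral for $B$ in [3] agrees with Proposition IV.1, but the decimal value $0.14245$ printed there is too small.
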